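\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\PS}{\mathrm{PSPACE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Recognizing sofic beta expansions is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is PSPACE-complete to decide whether a Perron number without conjugates on the unit circle is a Parry number, that is, whether its beta shift is sofic. The set of $n$ for which the largest root of $x^{Kn}f(x)-g(x)$ is a Parry number can be any set decidable in space $O(n)$. The last section shows that recognizing beta shifts of finite type is also PSPACE-complete.
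\end{abstract}
\maketitle

\section{Beta expansions and Parry numbers}

For $\beta>1$ let $T_\beta(x)=\beta x-\lfloor\beta x\rfloor$ on $[0,1]$. The {\it greedy expansion} of $x$ has the digits $c_k=\lfloor \beta T_\beta^{k-1}(x)\rfloor$. It is the only integer sequence with $x=\sum_{k\ge1}c_k\beta^{-k}$ whose {\it tails} $\sum_{i\ge1}c_{k+i}\beta^{-i}$ lie in $[0,1)$ for all $k\ge1$. The expansions of the points of $[0,1)$ generate the {\it beta shift}, which is governed by the expansion $d_\beta(1)$ of $1$. The shift is sofic exactly when $d_\beta(1)$ is eventually periodic, and $\beta$ is then called a {\it Parry number}. It is of finite type exactly when $d_\beta(1)$ ends in zeros, and $\beta$ is then a {\it simple Parry number}; see \cite{Parry,Blanchard}.

It is an old problem to describe the Parry numbers algebraically. A real algebraic integer $\beta>1$ is a {\it Pisot number} if its other conjugates have modulus less than $1$, and a {\it Perron number} if they have modulus less than $\beta$. Pisot numbers are Parry numbers \cite{Bertrand,Schmidt}, and so are Salem numbers of degree four \cite{Boyd89}. Parry numbers are Perron numbers, and their other conjugates lie in a compact region determined by Solomyak \cite{Solomyak}. These necessary conditions are not sufficient. Akiyama \cite{Akiyama} proved that the root $\beta>1$ of $x^n-x-1$ is not a Parry number for $n\ge4$. He extended this to a class of polynomials $x^n-G(x)$ with $n$ large, and suggested a further extension to $x^nf(x)-g(x)$. Hichri and Smyth \cite{HS} showed that the non-Parry Perron numbers are dense in $(1,\infty)$. Hare and Hichri \cite{HH} study which powers of a Perron number are Parry numbers, and record the characterization problem as open.

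We show that this problem is intrinsically hard. A polynomial is given by the list of all its coefficients, written in binary.

\begin{theorem}\label{Main}
The following problem is $\PS$-complete: given the minimal polynomial of a Perron number $\beta$ with no conjugate of modulus one, decide whether $\beta$ is a Parry number. It remains $\PS$-hard when $\beta$ is confined to any nonempty open interval $I\subset(1,\infty)$.
\end{theorem}

The Pisot and Perron properties can be tested in polynomial time. Unless $\mathrm P=\PS$, no condition with this feature characterizes the Parry numbers. Unless $\mathrm{NP}=\PS$, there are not even certificates of polynomial size for being a Parry number, or for not being one. For the families proposed by Akiyama we obtain an unconditional statement.

\begin{theorem}\label{Family}
Let $I\subset(1,\infty)$ be a nonempty open interval. Let $\cN$ be a set of positive integers such that $n\in\cN$ can be decided by a deterministic Turing machine using $O(n)$ cells. Then there are $K\ge1$ and $f,g\in\Z[x]$ such that, for every $n\ge1$, the largest real root $\beta_n$ of
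$$
x^{Kn}f(x)-g(x)
$$
is a Perron number in $I$, and
$$
\beta_n\text{ is a Parry number}\iff n\in\cN .
$$
For fixed $I$ one can compute $K,f,g$ from the machine. If $I\subset(1,2)$, the coefficients of $f$ and $g$ are $0,\pm1$.
\end{theorem}

For instance, there is such a family in which $\beta_n$ is a Parry number exactly when $n$ is prime. In \cite{Akiyama} the roots tend to $1$. Theorem \ref{Family} shows that the regular behavior found there is lost in every interval above $1$.

The method of \cite[Lemma 2.1]{Akiyama} for proving that $\beta$ is not a Parry number is to find a conjugate $\gamma$ with $|\gamma|>1$ and an index $k$ with
\begin{equation}\label{Test}
|(T_\beta^k(1))'|>\frac{\lfloor\beta\rfloor}{|\gamma|-1},
\end{equation}
where the prime denotes the conjugation $\beta\mapsto\gamma$. Both this test and the search for a period can take exponentially long.

\begin{cor}\label{Cor}
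Let $I$ be as above.
\begin{enumerate}
\item No algorithm with input $K,f,g$ distinguishes the families in which no $\beta_n$ is a Parry number from those in which all but finitely many are.
\item For some $c>0$, there are Parry numbers in $I$ of arbitrarily large degree $d$ for which the period of $d_\beta(1)$ is at least $2^{cd}$. There are also non-Parry Perron numbers in $I$, of arbitrarily large degree $d$ and with no conjugate of modulus one, for which \eqref{Test} fails for all such $\gamma$ and all $k\le2^{cd}$.
\end{enumerate}
\end{cor}

The proof rests on a factorization
$$
1-\sum_{k\ge1}c_kz^k=R(z)Q(z^L),
$$
in which the polynomial $R$ encodes a machine and the series $Q$ records its computation. The base is defined by $R(1/\beta)=0$. Such quotients appear as Boyd's complementary factors \cite{Boyd96}, and their coefficients are the carries which underlie shift radix systems \cite{SRS}. Complicated behavior of a single threshold recurrence with long memory is also familiar from neuronal automata \cite{CTT}. Here there are two further difficulties. Since $\beta$ may be close to $1$, the product must have digits $0$ and $1$ only. Also, to destroy periodicity we use an expanding conjugate, as in \cite{Akiyama}, so two zeros of $R$ must be shown to be conjugate. The irreducibility theorems for lacunary polynomials in \cite{Schinzel,FFK} need a gap at least exponential in the number of terms, which is too large for Theorem \ref{Main}. Lemma \ref{Conj} needs only a polynomial gap.

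Our method does not decide whether a non-Parry Salem number exists.

We call a series {\it binary} if all its coefficients are $0$ or $1$. For a series $F$ in the variable $w$, the coefficient of $w^m$ is written $F_m$.

\section{Proof}

We first fix a model of computation. A {\it circuit} has gates $1,\dots,p$, with $p\ge2$. Gate $i$ has a set of {\it inputs} $(j,\varepsilon,d)$, where $j\ne i$ is a gate, $\varepsilon\in\{0,1\}$, $d\in\{0,1,n+1\}$, and $j<i$ if $d=0$. Here $n\ge1$ is a parameter whose value is not part of the circuit. Inputs with $d=n+1$ are {\it long}. For $t=1,2,\dots$ put $b_i(t)=1$ if some input of gate $i$ satisfies
$$
t-d\ge1\quad\text{and}\quad b_j(t-d)=\varepsilon,
$$
and $b_i(t)=0$ otherwise. These sequences are eventually periodic. We say that the circuit {\it rings} if $b_p(t)=1$ for some $t$.

\begin{lemma}\label{TM}
Fix a deterministic one-tape Turing machine. From an input word $\mathbf x$ one can construct, in time polynomial in $|\mathbf x|$, a circuit with a long input and the following property. For every $n>|\mathbf x|$, it rings if and only if the machine accepts $\mathbf x$ on a tape of $n$ cells between two end markers.
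\end{lemma}

\proof
A configuration is a word of length $n+2$, the state being attached to the scanned letter. A halting configuration is repeated forever. Concatenate the successive configurations into a sequence $y(1)y(2)\dots$, and put $y(t)=\bot$ for $t\le0$. For $t>n+2$ the letter $y(t)$ is a function of $y(t-n-3)$, $y(t-n-2)$ and $y(t-n-1)$. Put
$$
s(t)=\bigl(y(t),\,y(t-n-1),\,y(t-n-2),\,\min(t,|\mathbf x|+2)\bigr)\qquad(t\ge0),
$$
and $s(t)=s(0)$ for $t<0$. For $t\ge1$, $s(t)$ is a function of $s(t-1)$ and $s(t-n-1)$ which does not depend on $n$. This includes the first configuration, which is recognized by $y(t-n-2)=\bot$ and whose right marker is recognized by $y(t-n-1)\ne\bot$.

Encode $s(t)$ in binary, with $s(0)$ encoded by zeros. Use some gates to copy the bits of $s(t-1)$ and $s(t-n-1)$. Since a gate is a disjunction of literals, polynomially many further gates with $d=0$ compute $s(t)$. The last gate tests whether $y(t)$ carries the accepting state.
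\qed
\bigskip

We shall express the rules of a circuit by saying that certain products of series are binary. It is convenient to begin with many variables. Let $\Sigma$ be a finite set of {\it symbols}, with subsets $\Sigma_t$ $(t\in\Z)$ which are empty for $t<0$. Put
$$
Q=\sum_t\sum_{x\in\Sigma_t}Y^tX_x,
$$
where $Y$ and the $X_x$ are independent variables. A set of symbols is {\it active at} $t$ if it meets $\Sigma_t$. It is {\it exclusive} if it meets every $\Sigma_t$ in at most one element. Two symbols are {\it twins} if they belong to the same sets $\Sigma_t$.

\begin{lemma}\label{Waste}
For each $s\in\Sigma$ choose $d_s\in\Z$ and an exclusive set $\Gamma(s)$ not containing $s$. Put
\begin{equation}\label{G}
G=\sum_{s\in\Sigma}\sum_{q\in\Gamma(s)}Y^{d_s}\frac{X_q}{X_s}.
\end{equation}
Then
\begin{equation}\label{GQ}
GQ=\sum_t\sum_{s\in\Sigma_t}\sum_{q\in\Gamma(s)}Y^{t+d_s}X_q
+\sum_t\sum_{s\in\Sigma}\sum_{q\in\Gamma(s)}\sum_{x\in\Sigma_t\setminus\{s\}}Y^{t+d_s}\frac{X_qX_x}{X_s},
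\end{equation}
and the monomials of the second sum are distinct.
\end{lemma}

\proof
The identity separates the terms with $x=s$ from the others. In the second sum $X_s$ does not cancel. So a monomial determines $s$, then $t$, and the unordered pair $q,x$. If it arose in two ways, two distinct symbols $q,x$ would lie in $\Gamma(s)\cap\Sigma_t$.
\qed
\bigskip

We call the second sum in \eqref{GQ} the {\it waste}. A {\it channel} consists of disjoint exclusive sets $\cU,\cV$, a subset $\cW\subset\cV$, symbols $u\in\cU$ and $v\in\cW$, integers $d,e\ge0$, and a permutation $\sigma$ of $\Sigma\setminus(\cU\cup\cV)$ which sends each symbol to a twin other than itself. We require for all $t$:
\begin{itemize}
\item[(i)] if $u\in\Sigma_t$, then $\cW$ is active at $t+d$;
\item[(ii)] if $\cU$ is active at $t$, then $\cV$ is active at $t+d$;
\item[(iii)] if $\cV$ is active at $t$, then $\cU$ is active at $t-e$.
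\end{itemize}
For a channel, define $G$ by \eqref{G} with
$$
(\Gamma(s),d_s)=
\begin{cases}
(\cV,\ e)& s\in\cU,\\
(\cU\setminus\{u\},\ -d)& s\in\cV,\\
(\{\sigma s\},\ 0)&\text{otherwise},
\end{cases}
$$
and put
\begin{equation}\label{P}
P=X_v\Bigl(\sum_{v'\in\cW}\frac1{X_{v'}}+\frac{Y^d}{X_u}(G-1)\Bigr).
\end{equation}
The monomials in \eqref{P} are distinct, and one of them is $1$. The only negative term is $-Y^dX_v/X_u$. It expresses the implication (i), and $G$ cancels its effect on the symbols other than $u$.

\begin{lemma}\label{Channel}
The series $PQ$ is binary. If $u\in\Sigma_t$, then $Y^{t+d}X_v$ does not occur in it.
\end{lemma}

\proof
A monomial $Y^tX_q$ occurs at most once in the first sum of \eqref{GQ}, and never if $q=u$. For $q\notin\cU\cup\cV$ it occurs when $q\in\Sigma_t$. For $q\in\cV$ it occurs when $\cU$ is active at $t-e$, and for $q\in\cU\setminus\{u\}$ when $\cV$ is active at $t+d$. By (ii) and (iii), it therefore occurs whenever $q\in\Sigma_t\setminus\{u\}$. Hence $PQ/X_v$ is the sum of
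\begin{equation}\label{Pure}
\sum_t\bigl(|\cW\cap\Sigma_{t+d}|-|\{u\}\cap\Sigma_t|\bigr)Y^{t+d}
\end{equation}
and of three families of monomials, each without repetition:
\begin{enumerate}
\item $Y^tX_x/X_{v'}$ with $v'\in\cW$ and $x\in\Sigma_t\setminus\{v'\}$;
\item some monomials $Y^{t+d}X_q/X_u$ with $q\ne u$;
\item $Y^{t+d_s+d}X_qX_x/(X_sX_u)$ with $q\in\Gamma(s)$ and $x\in\Sigma_t\setminus\{s\}$.
\end{enumerate}
By (i), the series \eqref{Pure} is binary, and it omits $Y^{t+d}$ if $u\in\Sigma_t$. No member of the three families is a power of $Y$. It remains to see that the families are disjoint.

The first two are disjoint because $u\notin\cW$. The last two are disjoint because every monomial of the waste has a denominator. Suppose that a member of the third family belongs to the first. Then $X_u$ must cancel. Since $u$ lies in no $\Gamma(s)$, we get $x=u$ and $s\in\cW$. Hence $d_s=-d$, $q\in\cU\setminus\{u\}$, and the monomial is $Y^tX_q/X_s$. Membership in the first family gives $q\in\Sigma_t$. But also $u=x\in\Sigma_t$, and $\cU$ is exclusive. This is a contradiction.
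\qed

\begin{prop}\label{Compile}
To a circuit one can attach an integer $\kappa\ge1$ and polynomials $S,E,P_j^-,P_j^+\in\Z[w]$ $(1\le j\le r)$ of degree less than $2\kappa$, all independent of $n$ and computable in polynomial time, with the following properties. Put $P_j=P_j^-+w^{\kappa n}P_j^+$. All these polynomials have coefficients $0,\pm1$, and
$$
S(0)=P_j(0)=1,\qquad S\ne1,\qquad E_\kappa=-1 .
$$
The integers $\kappa$ and $r$ are bounded by a polynomial in $p$. Some $P_j^+$ is nonzero if the circuit has a long input. For each $n$ there is an eventually periodic binary series $Q(w)$ with $Q(0)=1$ such that:
\begin{itemize}
\item[(a)] $1-SQ$ is binary, and $(1-SQ)_m=0$ whenever $Q_m=1$;
\item[(b)] every $P_jQ$ is binary, and if $m>0$ and $Q_m=1$, then $(P_jQ)_m=0$ for some $j$;
\item[(c)] every pair $(Q_{m-\kappa},(EQ)_m)$ is one of $(0,0)$, $(1,0)$, $(0,1)$, $(1,-1)$, and the last one occurs if and only if the circuit rings.
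\end{itemize}
\end{prop}

\proof
The symbols are $o_0,o_1,o_2,o_3$ and the triples $(i,\varepsilon,k)$ with $1\le i\le p$, $\varepsilon\in\{0,1\}$, $1\le k\le3$. Put
$$
\Sigma_0=\{o_0,o_1,o_2,o_3\},\qquad
\Sigma_t=\{(i,b_i(t),k)\ |\ 1\le i\le p,\ 1\le k\le3\}\quad(t\ge1).
$$
Divide the symbols into {\it classes} of twins: the set $\Sigma_0$, and the sets of three triples with the same $i$ and $\varepsilon$. The sets $\cV_{ik}=\{(i,0,k),(i,1,k)\}$ are exclusive and active at all $t\ge1$. For $k=1,2,3$ we use the following channels, all with $e=0$.
$$
\begin{array}{c|c|c|c|c|c|c}
 &u&\cU&v&\cW&\cV&d\\ \hline
\mathrm{C1}&(j,\varepsilon,1)&\{u,(j,1-\varepsilon,2)\}&(i,1,k)&\{v\}&\cV_{ik}&d\\
\mathrm{C2}&(j,\varepsilon,1)&\{u,(j,1-\varepsilon,2)\}&(i,0,k)&\cV_{ik}&\cV_{ik}&1\\
\mathrm{C3}&o_0&\{o_0\}\cup\cV_{j2}&(i,0,k)&\cV_{ik}&\cV_{ik}&1\\
\mathrm{C4}&o_0&\{o_0\}&o_k&\{v\}&\{v\}&0
\end{array}
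$$
Here $i$ runs over all gates. In C1, $(j,\varepsilon,d)$ runs over the inputs of gate $i$. In C2 and C3, $j$ is any one gate different from $i$, and both values of $\varepsilon$ are used. In every case each class keeps at least two symbols outside $\cU\cup\cV$, and we let $\sigma$ permute these cyclically. Conditions (i)--(iii) follow from the definition of $b_i(t)$. Let $P_1,\dots,P_r$ be the polynomials \eqref{P} of these channels.

Every monomial $Y^tX_v\ne X_{o_0}$ of $Q$ is absent from some $P_jQ$, by Lemma \ref{Channel}. Indeed, use C1 if $v=(i,1,k)$, C2 if $v=(i,0,k)$ and $t\ge2$, C3 if $v=(i,0,k)$ and $t=1$, and C4 if $v=o_k$. This will give (b).

For (a), consider the chain
\begin{equation}\label{Chain}
\{o_0\},\{o_1\},\{o_2\},\{o_3\},\cV_{11},\cV_{12},\cV_{13},\cV_{21},\dots,\cV_{p3},\cV_{11}.
\end{equation}
Let $\Gamma(s)$ be the set following the one which contains $s$. Take $d_s=1$ if $\Gamma(s)=\cV_{11}$, and $d_s=0$ otherwise. Put $S=1-G$. The first sum in \eqref{GQ} is binary, and contains every monomial of $Q$ except $X_{o_0}$. So $X_{o_0}-SQ$ is binary and has no monomial in common with $Q$.

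For (c), let $\sigma$ permute cyclically each class of $\Sigma\setminus\{(p,1,1)\}$. Take $\Gamma(s)=\{\sigma s\}$, $\Gamma(p,1,1)=\emptyset$, $d_s=0$, and put $E=Y(G-1)$. Then $(G-1)Q$ is the waste minus the sum of $Y^tX_{(p,1,1)}$ over the $t$ with $b_p(t)=1$.

We now pass to one variable. Give the symbols the {\it levels}
$$
\lambda(o_0)=0,\qquad\lambda(o_k)=10+k\quad(k\ge1),\qquad\lambda(i,\varepsilon,k)=100i+3k-\varepsilon .
$$
Give $Y$ the level $1000p$, and extend additively to monomials. We claim that every monomial other than $1$ in $S$, $E$ and the $P_j$ has positive level. These monomials have at most two variables in the denominator, so the claim holds for those containing a positive power of $Y$. For the other monomials of $S$, it holds because levels increase along \eqref{Chain} up to $\cV_{p3}$. In \eqref{P} three cases remain.
\begin{itemize}
\item $X_v/X_{v'}$ with $v'\in\cW\setminus\{v\}$ has level $1$.
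\item For $X_vX_q/(X_uX_s)$ with $s\in\cV$, $q\in\cU\setminus\{u\}$, we have $\lambda(q)-\lambda(u)\ge2$ and $\lambda(v)-\lambda(s)\ge-1$.
\item The others occur only if $d=0$. Then all levels in $\cV$ exceed all levels in $\cU$. Also $\lambda(v)-\lambda(u)>|\lambda(\sigma s)-\lambda(s)|$ for all $s$. Indeed, the two sides are at least $99$ and at most $13$ in C1, and at least $11$ and at most $6$ in C4.
\end{itemize}

Number the symbols $s_0=o_0,s_1,s_2,\dots$, and put
$$
\Theta=5|\Sigma|^5,\qquad\Lambda=\Theta^6,\qquad\rho(s_j)=\sum_{h=1}^5j^h\Theta^h,\qquad\kappa=1000p\Lambda .
$$
A sum of five values of $\rho$ is less than $\Lambda$. Its digits in base $\Theta$ are the first five power sums of the indices, so it determines the five symbols up to order. Substitute
$$
X_s=w^{\lambda(s)\Lambda+\rho(s)},\qquad Y=w^\kappa .
$$
Every monomial of $Q$, $YQ$, $SQ$, $EQ$ and $P_jQ$ can be written as a power of $Y$ times a quotient of three variables by two. The substitution is injective on such monomials. To see this, clear denominators in an equality between two images, and compare exponents modulo $\Lambda$. Since $X_{o_0}$ becomes $1$, it is also injective on the monomials of $S$, $E$ and $P_j$. By the claim, those other than $1$ become positive powers of $w$.

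Let $w^{\kappa n}P_j^+$ collect the terms of $P_j$ containing $Y^{n+1}$. All other terms of $P_j$, $S$ and $E$ contain $Y$ at most once, which gives the degree bound. Finally, the coefficients $Q_m$ with $\kappa t\le m<\kappa(t+1)$ encode $\Sigma_t$, so $Q$ is eventually periodic.
\qed
\bigskip

Next we choose some data which depend only on $I$. The simple Parry numbers are dense in $(1,\infty)$ \cite{Parry}, and the Pisot numbers form a countable closed set \cite{Salem}. So $I$ contains a simple Parry number $\theta$ which is not a Pisot number. Let $a(z)=a_1z+\dots+a_\delta z^\delta$, $a_\delta\ne0$, have the digits of $d_\theta(1)$ as coefficients. Since $a_1\ge1$, the only zero of $1-a(z)$ in $|z|\le1/\theta$ is the simple zero $1/\theta$. It is also the only positive zero, so $1/\theta$ is not a conjugate of $\theta$. An irreducible polynomial of degree at least two with a zero on the unit circle is reciprocal. Hence $\theta$ has no conjugate of modulus one, and we can fix a conjugate $\theta'$ with
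$$
1<|\theta'|<\theta .
$$

Let $\cD$ be the set of series $\varphi=\sum_{i\ge1}\varphi_iz^i$ with nonnegative integer coefficients such that $\sum_{i\ge1}\varphi_{k+i}\theta^{-i}\le1$ for all $k\ge0$. Let $\cD_0$ consist of the polynomials in $\cD$ for which all these inequalities are strict. Put $\pi(\varphi)=(\varphi(1/\theta),\varphi(1/\theta'))$. The set $\pi(\cD)$ is compact. The next lemma provides the pattern which will destroy periodicity.

\begin{lemma}\label{Escape}
There are $\omega\in\cD_0$ and $\ell\ge1$ with $\omega(1/\theta)>\theta^{-\ell}$ and $\pi(\omega-z^\ell)\notin\pi(\cD)$.
\end{lemma}

\proof
The set $\pi(\cD_0)$ is dense in $\pi(\cD)$. Indeed, if $\varphi\in\cD$ is not a polynomial, its truncations lie in $\cD_0$. If $\varphi\ne0$ is a polynomial of degree $j$, first replace it by
$$
\varphi-z^j+z^j\,\frac{a(z)-z^\delta}{1-z^\delta},
$$
which lies in $\cD$, is not a polynomial, and has the same image.

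Suppose that the lemma is false. By density, whenever $(x,y)\in\pi(\cD)$ and $x>\theta^{-\ell}$, we have $(x-\theta^{-\ell},y-\theta'^{-\ell})\in\pi(\cD)$. Starting from $\pi(a)=(1,1)$, we get
$$
(1-j\theta^{-\ell},\,1-j\theta'^{-\ell})\in\pi(\cD)\qquad(\ell\ge1,\ 0\le j<\theta^\ell).
$$
These points are unbounded because $|\theta'|<\theta$, a contradiction.
\qed
\bigskip

Fix such $\omega$ and $\ell$, and fix $r_0$ with $1/|\theta'|<r_0<1$. The polynomial $J_0=1+z^2+z^3$ has one zero $-\tau=-1.465\dots$ outside the unit circle and two inside. Put
$$
J(z)=J_0(z^{\mu_1})J_0(z^{\mu_2}),\qquad\mu_2=4\mu_1+1 .
$$
Then $J$ is binary, its exponents differ by at least $\mu_1$, and its zeros are simple. We fix $\mu_1$ so large that $J$ has no zero in $|z|\le r_0$ and $\theta^{-1}/(1-\theta^{-\mu_1})<1$.

Let $H$ be a large integer, which in the end will depend only on $I$. Given a circuit and $n$, put $L=(r+2)H$ and
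\begin{equation}\label{R}
R(z)=S(z^L)-a(z)-J(z)\sum_{j=1}^rz^{jH}P_j(z^L)-z^{(r+1)H}\bigl(z^{\kappa L}\omega(z)+z^\ell E(z^L)\bigr).
\end{equation}
We can write $R=\sum_{\nu\ge0}z^{\nu H}R^{(\nu)}(z)$, where $R^{(0)}=1-a$ and the {\it blocks} $R^{(\nu)}$ belong to a finite set of polynomials depending only on $I$. Below, $o(1)$ refers to $H\to\infty$ and is uniform in the circuit and in $n$.

On compact subsets of the open unit disk, $R=1-a+o(1)$. By Rouch\'e's theorem, $R$ has zeros $1/\beta$ and $1/\gamma$ with
$$
\beta=\theta+o(1),\qquad\gamma=\theta'+o(1),
$$
where $1/\beta$ is real and simple, and is the only zero of smallest modulus. Since $R(0)=1$, the number $\beta$ is a Perron number. For large $H$ we have $\beta\in I$, $\lfloor\beta\rfloor=\lfloor\theta\rfloor$ and $1/\beta<1/|\gamma|<r_0$. Define
$$
C(z)=\sum_{k\ge1}c_kz^k=1-R(z)Q(z^L)=\sum_{\nu\ge0}z^{\nu H}C^{(\nu)}(z).
$$
Its blocks are
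\begin{equation}\label{Blocks}
C^{(m(r+2)+j)}=
\begin{cases}
(1-SQ)_m+Q_m\,a& j=0,\\
(P_jQ)_m\,J&1\le j\le r,\\
Q_{m-\kappa}\,\omega+(EQ)_m\,z^\ell& j=r+1 .
\end{cases}
\end{equation}
By Proposition \ref{Compile}, each block is one of $0$, $1$, $a$, $J$, $\omega$, $z^\ell$, $\omega-z^\ell$, and the last occurs if and only if the circuit rings. Put $k^*=\nu H$ for the first $\nu$ with $C^{(\nu)}=\omega-z^\ell$, and $k^*=\infty$ if there is none.

\begin{lemma}\label{Greedy}
For all sufficiently large $H$ the following hold, for every circuit and every $n$.
\begin{enumerate}
\item $T_\beta^k(1)=\sum_{i\ge1}c_{k+i}\beta^{-i}$ for all integers $0\le k\le k^*$.
\item If the circuit does not ring, then $d_\beta(1)=c_1c_2\dots$ and $\beta$ is a Parry number.
\item If the circuit rings and $\gamma$ is conjugate to $\beta$, then $\beta$ is not a Parry number.
\end{enumerate}
\end{lemma}

\proof
Put $x_k=\sum_{i\ge1}c_{k+i}\beta^{-i}$. Then $x_0=C(1/\beta)=1$ and $x_k=\beta x_{k-1}-c_k$. For (1) we must show $0\le x_k<1$ for $1\le k\le k^*$. If $k^*$ is finite, then $x_{k^*}=\omega(1/\theta)-\theta^{-\ell}+o(1)$ lies in $(0,1)$. If $c_{k+1}=0$, then $x_k=x_{k+1}/\beta$, and $x_k=0$ if all later digits vanish. So we may assume $k<k^*$ and $c_{k+1}\ne0$.

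The digit $c_{k+1}$ then begins a suffix of one of the blocks $1$, $a$, $J$, $\omega$, $z^\ell$. Up to $o(1)$, $x_k$ is the value of this suffix read as a fraction in base $\theta$. There are finitely many such values. By the choice of $a$, $J$ and $\omega$, they lie in $(0,1)$, except that the whole block $a$ has value $1$. In this exceptional case $k=mL$ with $m>0$ and $Q_m=1$, and
$$
1-x_k=x_0-x_k=\sum_{\nu\ge1}\beta^{-\nu H}\bigl(C^{(\nu)}-C^{(m(r+2)+\nu)}\bigr)(1/\beta).
$$
For $1\le\nu\le r$ we have $C^{(\nu)}=J$, so the difference of blocks is $0$ or $J$. By (b) it equals $J$ at least once, say first at $\nu=j$. Thus $1-x_k=\beta^{-jH}(J(1/\beta)+o(1))$ lies in $(0,1)$. This proves (1). Part (2) follows, since \eqref{Blocks} is eventually periodic.

Suppose that (3) fails for arbitrarily large $H$. In each counterexample let $\varphi(z)$ be the series of the greedy digits of $x_{k^*}$ in base $\beta$. These digits are eventually periodic, so $\varphi$ is a rational function over $\mathbb Q$. Hence $\varphi(1/\beta)=x_{k^*}$ implies $\varphi(1/\gamma)=x_{k^*}'$. On the other hand, $C(1/\gamma)=1$ gives
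\begin{equation}\label{Tail}
x_k'=\gamma^k-\sum_{i=1}^kc_i\gamma^{k-i}=\sum_{i\ge1}c_{k+i}\gamma^{-i}.
\end{equation}
Therefore
$$
(\varphi(1/\beta),\varphi(1/\gamma))=\pi(\omega-z^\ell)+o(1).
$$
Let $H\to\infty$ along a subsequence on which $\varphi$ converges coefficientwise. The limit lies in $\cD$ and has image $\pi(\omega-z^\ell)$. This contradicts Lemma \ref{Escape}.
\qed
\bigskip

It remains to show that $\gamma$ is conjugate to $\beta$. This is the purpose of the factor $J$. Assume that the circuit has a long input, and put $N=\kappa Ln$ and $D=2\kappa L$. Then
\begin{equation}\label{AB}
R(z)=A(z)+z^NB(z),\qquad B(z)=J(z)B_1(z^H),
\end{equation}
where $A$ and $B$ do not depend on $n$ and have degree less than $D$, and $B_1\ne0$ has coefficients $0,\pm1$. The coefficients of $A$ and $B$ have modulus at most $\lfloor\theta\rfloor$.

For large $H$ we have the following three facts.
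\begin{itemize}
\item If $J(\zeta)=0$ and $|\zeta|>1$, then $A(\zeta)\ne0$ and $|B_1(\zeta^H)|\ge1/2$. Indeed, the values at $\zeta$ of the blocks of $A$ lie in a fixed finite set, and they do not all vanish because $S\ne1$. The highest nonvanishing one dominates. The leading term of $B_1$ dominates in the same way.
\item $B$ has no zero in $0<|z|\le r_0$, since there the lowest term of $B_1(z^H)$ dominates.
\item $R(\beta)\ne0$ if $N\ge D$, since the highest block of $R$ is then $\pm J$, and it dominates.
\end{itemize}
We now fix $H$ so that these facts and Lemma \ref{Greedy} hold. From here on, implied constants depend only on $I$.

\begin{lemma}\label{Conj}
There is a constant $c_0$ such that, for $n\ge c_0\kappa L$, all zeros of $R$ in $|z|\le r_0$ are conjugate, of degree $N+O(\sqrt N\log N)$. Moreover, $\beta$ then has no conjugate of modulus one.
\end{lemma}

\proof
Take $c_0\ge4$, so that $D\le\sqrt N$. By enlarging $c_0$ we may assume that $N$ is large. Put $\Delta=\sqrt N\log N$. Write $\|F\|$ for the sum of the moduli of the coefficients of $F$, and $M(F)$ for its Mahler measure. By an inequality of Mignotte \cite{Mignotte}, an irreducible $F\in\Z[z]$ of degree $m$ satisfies
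$$
\|F\|\le(2mM(F))^{O(\sqrt m)}
$$
with an absolute constant.\footnote{Here is a short proof. Apply Hadamard's inequality to the confluent Vandermonde matrix of the zeros of $F$ and a point $z$ of the unit circle taken $j$ times. As the discriminant is a nonzero integer, this gives $|F(z)|^j\le(m+j)^{(m+j^2)/2}M(F)^{m+j-1}$. Take $j=\lceil\sqrt m\rceil$.} For an irreducible factor $F$ of $R$ we have $M(F)\le\|R\|=O(D)$, so $\|F\|\le\exp O(\Delta)$.

Let $\zeta$ be a zero of $J$ with $|\zeta|>1$. Then
$$
R(\zeta)=A(\zeta)\ne0,\qquad R'(\zeta)=A'(\zeta)+\zeta^NJ'(\zeta)B_1(\zeta^H),
$$
where primes now denote derivatives. Both $|A(\zeta)|$ and $|A'(\zeta)|$ are at most $\exp O(D)$. Hence $R$ has a zero $\xi_\zeta$ with
\begin{equation}\label{Near}
|\xi_\zeta-\zeta|\le\deg R\cdot\left|\frac{R(\zeta)}{R'(\zeta)}\right|\le|\zeta|^{-N}\exp O(\Delta).
\end{equation}
Every irreducible factor of $J$ has a zero outside the unit circle, so $R$ is coprime to $J$.

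Let $\mu\in\{\mu_1,\mu_2\}$. The polynomial $J_0(z^\mu)$ has $\mu$ zeros $\zeta$ outside the unit circle, all of modulus $\tau^{1/\mu}$. For an irreducible factor $F$ of $R$, let $j_\mu(F)$ be the number of these $\zeta$ with $F(\xi_\zeta)=0$. At every zero $\zeta$ of $J_0(z^\mu)$ we have
$$
|F(\zeta)|\le\max(1,|\zeta|)^{\deg F}\exp O(\Delta).
$$
When $F(\xi_\zeta)=0$, integrating $F'$ from $\xi_\zeta$ to $\zeta$ and using \eqref{Near} gains a further factor $|\zeta|^{-N}$. The resultant is a nonzero integer, so
$$
1\le|\mathrm{Res}(J_0(z^\mu),F)|\le\tau^{\deg F-Nj_\mu(F)/\mu}\exp O(\Delta).
$$
Thus $\deg F\ge Nj_\mu(F)/\mu-O(\Delta)$. Over the distinct irreducible factors of $R$, the numbers $j_\mu(F)$ add up to $\mu$, and the degrees add up to at most $N+D$. Applying the lower bound to the other factors with $j_\mu>0$, we obtain
$$
\deg F=\frac{j_\mu(F)}{\mu}\,N+O(\Delta)
$$
for every $F$ and both values of $\mu$. For large $N$ this forces $j_{\mu_1}(F)/\mu_1=j_{\mu_2}(F)/\mu_2$. Since $\mu_1$ and $\mu_2$ are coprime, the common value is $0$ or $1$. So one factor has degree $N+O(\Delta)$, and all the others have degree $O(\Delta)$.

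Now let $R(\xi)=0$ with $|\xi|\le r_0$. Then $B(\xi)\ne0$ and $\xi^N=-A(\xi)/B(\xi)$. For the absolute logarithmic Weil height $h$ this gives
$$
Nh(\xi)\le Dh(\xi)+\log\max(\|A\|,\|B\|),
$$
so $h(\xi)=O((\log N)/N)$. But $\deg\xi\cdot h(\xi)\ge\log(1/r_0)$. Hence $\deg\xi$ is at least a constant multiple of $N/\log N$. For large $N$, $\xi$ must be a zero of the large factor.

Finally, $R(\beta)\ne0$ shows that $1/\beta$ is not conjugate to $\beta$. So $\beta$ has no conjugate of modulus one.
\qed
\bigskip

By Lemmas \ref{Greedy} and \ref{Conj}, for a circuit with a long input and $n\ge c_0\kappa L$,
\begin{equation}\label{Key}
\beta\text{ is a Parry number}\iff\text{the circuit does not ring.}
\end{equation}
\medskip

{\it Proof of Theorem \ref{Main}.}
Take a language in $\PS$ and a machine which decides its complement in polynomial space. Given a word, form the circuit of Lemma \ref{TM}. Choose $n\ge c_0\kappa L$ of polynomial size, exceeding the length of the word and the space needed. The polynomial $R$ has polynomial degree and bounded coefficients. Factoring it \cite{LLL} and locating its smallest positive zero, we obtain the minimal polynomial of $\beta\in I$ in polynomial time. By \eqref{Key}, $\beta$ is a Parry number if and only if the word is in the language. This proves hardness.

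For membership in $\PS$, let $\beta$ have degree $d$ and let the input have $s$ bits. For each conjugate $\gamma$, the number $\gamma\bar\gamma-1$ is a nonzero algebraic integer of degree at most $d^2$, whose conjugates have modulus at most $2^{O(s)}$. Hence $\bigl||\gamma|-1\bigr|\ge2^{-O(d^2s)}$.

Suppose that $\beta$ is a Parry number, with $d_\beta(1)=c_1c_2\dots$. The conjugate of $T_\beta^k(1)$ is given by the first expression in \eqref{Tail}, and also by the second when $|\gamma|>1$. So its modulus is at most $1+\beta/\bigl||\gamma|-1\bigr|$. The Vandermonde determinant of the conjugates has modulus at least one. By Cramer's rule, the integer coordinates of $T_\beta^k(1)$ in the basis $1,\beta,\dots,\beta^{d-1}$ are bounded by an explicit integer $W$ with polynomially many bits.

Thus an arbitrary input $\beta$ is a Parry number if and only if these coordinates lie in $[-W,W]$ for all $k\le(2W+1)^d$. To test this, it suffices to store the current point and a counter. Each step of $T_\beta$ is an exact computation with algebraic numbers of polynomial size.
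\qed
\bigskip

{\it Proof of Theorem \ref{Family}.}
By enlarging the tape alphabet, we get a machine with the following behavior. Given the binary expansion of an integer $n_0$, on a tape of $n+n_0$ cells with $n\ge1$, it accepts if and only if $n\notin\cN$. For the corresponding circuit, $\kappa L$ is bounded by a polynomial in $\log n_0$. So we can find $n_0$ with $n_0\ge c_0\kappa L$. With $A$ and $B$ from \eqref{AB}, put
$$
K=\kappa L,\qquad f(x)=x^{Kn_0+D}A(1/x),\qquad g(x)=-x^DB(1/x).
$$
Then $x^{Kn}f(x)-g(x)=x^{N+D}R(1/x)$, where $R$ and $N$ belong to the parameter $n+n_0$. Now apply \eqref{Key}.
\qed
\bigskip

{\it Proof of Corollary \ref{Cor}.}
For (1), let $\cN$ be the set of $n$ such that a given Turing machine halts within $n$ steps. This set is cofinite if the machine halts, and empty otherwise.

For (2), apply the construction to a machine which counts modulo $2^n$ on its $n$ cells and never accepts. By Lemma \ref{Conj}, the degree of $\beta$ is asymptotic to $\kappa Ln$. By \eqref{Blocks} we have $c_{mL+1}=a_1Q_m$. So an eventual period of $d_\beta(1)$ is also an eventual period of $(Q_m)$, of $(\Sigma_t)$, and of the sequence of configurations. It is therefore at least $2^n$.

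If instead the counter accepts when it overflows, then $\beta$ is not a Parry number and $k^*\ge2^n$. Formula \eqref{Tail} holds for every conjugate $\gamma$ with $|\gamma|>1$, and $|c_i|\le\lfloor\beta\rfloor$ for all $i$. By Lemma \ref{Greedy}(1), \eqref{Test} fails for $k\le k^*$.
\qed

\section{Shifts of finite type}

The expansions constructed so far never terminate. If the computation is allowed to stop, we obtain the corresponding result for simple Parry numbers, and this needs no assumption on the conjugates.

\begin{theorem}\label{SFT}
It is $\PS$-complete to decide whether the beta shift of a real algebraic number $\beta>1$, given by its minimal polynomial and an isolating interval, is of finite type. The problem remains $\PS$-hard for Parry numbers in any nonempty open interval $I\subset(1,\infty)$.
\end{theorem}

\proof
As we saw for $\theta$, a simple Parry number is an algebraic integer with no conjugate of modulus one. We test this first. Then we follow the orbit of $1$ as in the proof of Theorem \ref{Main}, and check whether it reaches $0$. So the problem is in $\PS$.

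For hardness, take a machine working in polynomial space and an input word. There is a circuit of polynomial size, without long inputs, which rings if and only if the word is accepted. It stores a whole configuration in its gates and performs one step in each unit of time. Let $t^*\le\infty$ be the first $t$ with $b_p(t)=1$.

We modify the proof of Proposition \ref{Compile}. Let the triples $(i,b_i(t),k)$ belong to $\Sigma_t$ only for $1\le t\le t^*$. Add two classes of symbols. The symbols $\iota_1,\iota_2,\iota_3$ belong only to $\Sigma_0$. The symbols $\eta_1,\eta_2,\eta_3$ belong only to $\Sigma_{t^*+1}$, and to no $\Sigma_t$ if $t^*=\infty$. Their levels are
$$
\lambda(\iota_k)=100(p+1)+k,\qquad\lambda(\eta_k)=20+k .
$$
Keep the channels with $d=0$. In each channel with $d=1$, take $e=1$ and add $\eta_1$ to $\cV$ and $\cW$. If its type is C1 or C2, also add $\iota_1$ to $\cU$. Then $\cU$ is active exactly for $0\le t\le t^*$, and $\cV$ exactly for $1\le t\le t^*+1$, and (i)--(iii) hold. For $k=1,2,3$ add two channels with $\cU=\{u\}$ and $\cV=\cW=\{v\}$:
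$$
u=o_0,\ v=\iota_k,\ d=e=0;\qquad\qquad u=(p,1,1),\ v=\eta_k,\ d=e=1 .
$$
Each class still keeps two symbols outside $\cU\cup\cV$, and $\sigma$ is chosen as before.

In \eqref{Chain}, insert $\{\iota_1\},\{\iota_2\},\{\iota_3\}$ after $\{o_3\}$. For $s\in\cV_{p3}$ take $\Gamma(s)=\cV_{11}\cup\{\eta_1\}$, with $d_s=1$. Put $\Gamma(\eta_1)=\{\eta_2\}$, $\Gamma(\eta_2)=\{\eta_3\}$ and $\Gamma(\eta_3)=\emptyset$, with $d_s=0$.

The polynomials $S$ and $P_j$ so obtained do not depend on $t^*$. Their monomials other than $1$ still have positive level, because $\iota_1$ lies above all triples and $\eta_1$ lies below them. Properties (a) and (b) follow from Lemmas \ref{Waste} and \ref{Channel} as before. The series $Q$ is eventually periodic, and it is a polynomial if and only if $t^*<\infty$.

Define $R$ by \eqref{R} with the last term omitted. The proof of Lemma \ref{Greedy}(1) applies with $k^*=\infty$. So $\beta\in I$ is a Parry number, and the digits of $d_\beta(1)$ are the coefficients of $1-R(z)Q(z^L)$. Since $c_{mL+1}=a_1Q_m$, they end in zeros if and only if $Q$ is a polynomial, that is, if and only if the word is accepted.
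\qed
\bigskip

For Perron numbers with a conjugate on the unit circle, we do not know whether the Parry property is decidable at all. Lemma \ref{Escape} needs a second conjugate outside the unit circle, so it does not apply to Salem numbers. For them, Schmidt's conjecture \cite{Schmidt} and Boyd's opposite prediction in high degree \cite{Boyd96} remain unresolved.

\end{document}
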